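\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}
\def\rr{\mathfrak{r}}
\def\ft{\mathfrak{t}}
\def\fn{\mathfrak{n}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\sW{\mathsf{W}}
\def\sS{\mathsf{S}}
\def\sH{\mathsf{H}}
\def\sK{\mathsf{K}}
\def\sM{\mathsf{M}}
\def\Co{\mathrm{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}

\begin{document}
\title{The restricted isomorphism problem for simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional central simple restricted Lie algebra over a perfect field of characteristic $p>3$, and let $H$ be any restricted Lie algebra. We prove that if the restricted enveloping algebras $u(L)$ and $u(H)$ are isomorphic as associative algebras, then $L\cong H$. The same holds when $L$ is semisimple of classical type. Over every imperfect field of characteristic $p>3$ we construct a central simple counterexample. We also show that $u(L)$ does not determine the center of $L$ in general.
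\end{abstract}

\maketitle

\section{Introduction}

A restricted Lie algebra $L$ over a field $\F$ is \emph{determined} by its restricted enveloping algebra $u(L)$ if $L\cong H$ for every restricted Lie algebra $H$ such that $u(L)\cong u(H)$ as associative $\F$-algebras. The restricted isomorphism problem is to decide which $L$ are determined. Its model is the isomorphism problem for group rings, which has a positive answer over $\mathbb Z$ at both ends of finite group theory: for nilpotent groups by Roggenkamp and Scott \cite{RS}, and for simple groups by Kimmerle, Lyons, Sandling and Teague \cite{KLST}.

For restricted Lie algebras, attention has gone to the nilpotent end. Usefi proved that finite-dimensional $p$-nilpotent algebras over a perfect field are determined if they are abelian or metacyclic, and that all finite-dimensional abelian algebras over an algebraically closed field are determined \cite{U08,U10}. For $p$-nilpotent $L$ over a perfect field he also recovered $L/(L'^p+\gamma_3(L))$ from $u(L)$ \cite{U10}. Recently Garc\'ia-Mart\'inez \cite{GM} found $p$-nilpotent counterexamples over every field of positive characteristic. So the theorem of Roggenkamp and Scott has no restricted analogue.

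We show that the theorem on simple groups does have one. Recall that $L$ is \emph{central simple} if $L\otimes\overline{\F}$ is a simple Lie algebra. We call $L$ \emph{semisimple of classical type} if $L\otimes\overline{\F}$ is a direct sum of classical simple Lie algebras, where as usual the five exceptional types count as classical.

\begin{thmm}
Let $L$ be a finite-dimensional restricted Lie algebra over a perfect field of characteristic $p>3$. If $L$ is central simple, or semisimple of classical type, then $L$ is determined by $u(L)$.
\end{thmm}

The hypothesis on the field is sharp. By Proposition \ref{imperfect}, a field of characteristic $p>3$ is perfect if and only if all its finite-dimensional central simple restricted Lie algebras are determined. In Proposition \ref{center} we answer in the negative the question, raised in \cite{U10}, whether $u(L)$ determines the center of $L$.

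Nothing is assumed about $H$ in the theorem. This is the main difficulty, since an isomorphism of associative algebras need not respect ideals of the Lie algebras, duals or tensor products. We use the Block--Wilson--Strade--Premet classification \cite{BW,PS,PS6}, and we need it for non-restricted simple algebras too, because these could occur in $H$. In Section \ref{classical} the Steinberg module forces $H$ to be of classical type modulo its center. We then recover $L$, together with its rational structure, from the cohomology ring of $u(L)$. The remaining algebras have no projective simple module. In Section \ref{cartan} we use their smallest simple modules to control the radical of $H$, and their largest ones to identify the quotient.

We do not treat $p=2,3$, simple algebras of non-classical type that are not central, or the $p$-envelopes of non-restricted simple algebras.

\section{Preliminaries}\label{prelim}

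Until Section \ref{examples} we assume $p>3$. Unless the perfect field $\F$ is mentioned, we work over its algebraic closure $k$. Algebras and modules are finite-dimensional, and modules over restricted Lie algebras are restricted. We write $H'=[H,H]$, and $\omega(H)$ is the augmentation ideal of $u(H)$. The restricted subalgebra generated by a subalgebra $I$ is $I_p$. For an abstract simple Lie algebra $S$ we form $S_p$ inside $\Der S$.

We use the following standard facts freely, see \cite{SF}. A $p$-nilpotent ideal annihilates every simple module. A projective module is free over $u(I)$ for every $p$-nilpotent restricted subalgebra $I$. An ideal $Z$ that is a torus is central, and then $u(H/Z)$ is a direct factor of the algebra $u(H)$. In particular, if $u(H)$ has only one block then the center of $H$ is $p$-nilpotent.

Call $H$ \emph{$p$-perfect} if $H=H'_p$. The largest commutative quotient of $u(H)$ is $u(H/H'_p)$, so this property depends only on $u(H)$. A $p$-perfect algebra has no non-zero solvable restricted quotient. Hence it acts with trace zero on every module, and trivially on every module whose composition factors are all trivial. If it is non-zero, then its quotient by a maximal restricted ideal is $S_p$ for some simple Lie algebra $S$, see \cite{V}.

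\begin{lem}\label{codim}
If a $p$-perfect algebra $H$ has a proper restricted subalgebra $B$ of codimension $c$, then $H$ has a non-trivial simple module of dimension less than $p^c$.
\end{lem}
\begin{proof}
The module $\Coind_B^H k$ has dimension $p^c>1$ and a one-dimensional space of invariants. So it has both a trivial and a non-trivial composition factor.
\end{proof}

Let $\cO_j=k[x_1,\dots,x_j]/(x_1^p,\dots,x_j^p)$, with maximal ideal $\mathfrak m$. By Block's theorem \cite{B}, a minimal ideal of a semisimple Lie algebra has the form $S\otimes\cO_j$ with $S$ simple and $j\ge0$.

\begin{lem}\label{block}
Let $H$ be semisimple and $p$-perfect.
\begin{enumerate}
\item If $S\otimes\cO_j$ is a minimal ideal with $j>0$, then $S\otimes\mathfrak m$ is an ideal of a proper restricted subalgebra of $H$ of codimension at most $j$.
\item If all the minimal ideals $S_1,\dots,S_n$ are simple, then $H=\bigoplus_i (S_i)_p$.
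\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $H$ act by derivations on the centroid $\cO_j$ and take the stabilizer of $\mathfrak m$. In (2) we have $\bigoplus (S_i)_p\subseteq H\subseteq\bigoplus\Der S_i$. It is a consequence of the classification that $\Der S_i/S_i$ is solvable for $p>3$, see \cite[Section 2]{BMP}. Thus $H/\bigoplus(S_i)_p$ is solvable, and hence zero.
\end{proof}

A classical simple algebra has the form $\g/Z(\g)$, where $\g$ is the Lie algebra of a simply connected simple group and $Z(\g)$ is a torus. If there are $\nu$ positive roots, then the Steinberg module of $\g$ is simple, projective and of dimension $p^\nu$. All other simple modules are smaller and are not projective \cite[Part II]{J03}. The Steinberg module is self-dual, so $Z(\g)$ annihilates it. We shall also need the following observation.

\begin{lem}\label{small}
A classical simple algebra $S$ with at most $p^m$ simple modules has a non-trivial simple module of dimension less than $p^m/2$.
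\end{lem}
\begin{proof}
There are $p^l$ simple modules, where $l$ is the dimension of a Cartan subalgebra. For $l=1$ there is one of dimension $2$, and for $l=2$ a non-trivial one of dimension at most $7$. For $l\ge3$ we have $\dim S\le 4l^2<5^l/2$.
\end{proof}

Every non-classical simple Lie algebra $S$ is of Cartan or Melikian type. We recall what we need from \cite{PS} and \cite[Chapters 4, 6, 7]{St}. An algebra of Cartan type is a transitive subalgebra of the algebra $W(t;\underline n)$ of special derivations of a divided power algebra $\cO(t;\underline n)$. Put $N=n_1+\dots+n_t\ge t$. For the Melikian algebra $M(n_1,n_2)$, where $p=5$, put $N=n_1+n_2+3\ge5$. The table gives the possible dimensions. It also assigns to $S$ a reductive Lie algebra $\rr$, which has $\nu$ positive roots.
\[
\begin{array}{l|l|l|l}
\text{type}&\dim S&\rr&\nu\\ \hline
\text{Witt}&tp^N&\mathfrak{gl}_t&t(t-1)/2\\
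\text{special},\ t\ge3&(t-1)(p^N-1),\ (t-1)p^N&\mathfrak{gl}_t&t(t-1)/2\\
\text{Hamiltonian},\ t=2r&p^N-2,\ p^N-1,\ p^N&\mathfrak{csp}_{2r}&r^2\\
\text{contact},\ t=2r+1&p^N-1,\ p^N&\mathfrak{csp}_{2r}&r^2\\
\text{Melikian}&5^{N-2}&\mathfrak{gl}_2&1
\end{array}
\]
The Witt, contact and Melikian algebras are graded, with $S_0=\rr$. The special and Hamiltonian algebras annihilate a volume form and a symplectic form, respectively. We say that they are \emph{of the first kind} if the coefficients of this form lie in $\cO(t;\underline n)$. This holds for special algebras of dimension $(t-1)(p^N-1)$ and for Hamiltonian algebras of dimension $p^N-2$. When $p\nmid r+1$ it also holds for Hamiltonian algebras of dimension $p^N-1$.

\begin{lem}\label{nonclassical}
Let $S$ be a non-classical simple Lie algebra.
\begin{enumerate}
\item $S_p$ has a non-trivial simple module of dimension less than $p^N$.
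\item Every simple $S_p$-module has dimension at most $p^{N+\nu}$.
\item If two non-isomorphic simple modules attain this bound, then $S$ is not of the first kind. If in addition $S$ is Hamiltonian, then $\dim S_p\ge\dim S+N-t+1$.
\item $S_p$ has no projective simple module.
\end{enumerate}
\end{lem}
\begin{proof}
We construct a proper restricted subalgebra $B\subset S_p$ of codimension at most $N$, and a homomorphism $\pi:B\to\rr$ with $p$-nilpotent kernel and image $\rr$ or $\rr'$. For the Witt, contact and Melikian types take $B=S_{\ge0}$, see \cite[Section 7.2]{St}.

For the other two types put $W=W(t;\underline n)$ and $S_{(0)}=S\cap W_{(0)}$. Let $\widehat S\subseteq\widehat W$ be the restricted subalgebras of $\Der\cO(t;\underline n)$ generated by $S$ and $W$. The restricted subalgebra $W_{(0)}$ has codimension $N$ in $\widehat W$, and $W_{(1)}$ is $p$-nilpotent. Let $B$ be the image of $\widehat S\cap W_{(0)}$ in $S_p$, and let $\pi$ be its action on $S/S_{(0)}=W/W_{(0)}$. Then $B$ is proper, as it normalizes $S_{(0)}$. Since $\pi(S_{(0)})=\rr'$, we have $\rr'\subseteq\pi(B)\subseteq\rr$. If $S$ is of the first kind, then $\widehat S$ also annihilates the defining form, so $\pi(B)=\rr'$.

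Now (1) follows from Lemma \ref{codim}. Every simple $S_p$-module is a quotient of a module induced from a simple $\pi(B)$-module, and this gives (2). In the situation of (3), $B$ must have codimension $N$. Also $\pi(B)=\rr$, because $\rr'$ has only one simple module of dimension $p^\nu$. In the Hamiltonian case $S_{(0)}$ then has codimension at least $N+1$ in $S_p$, while its codimension in $S$ is $t$. This proves (3).

A projective simple module would be free over $u(\ker\pi)$, so (2) would give $\dim S\le 2N+\dim\rr+\nu$. For Cartan type the right side is at most $3N(N+1)/2$, whereas $\dim S=p$ if $N=1$ and $\dim S\ge5^N-2$ if $N\ge2$. For Melikian type the right side is $2N+5<5^{N-2}$. This proves (4).
\end{proof}

\section{The classical algebras}\label{classical}

\begin{prop}\label{steinberg}
Let $H$ be $p$-perfect, with exactly one projective simple module $P$. Then $Z(H)$ is a torus and $H/Z(H)$ is a direct sum of classical simple algebras.
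\end{prop}
\begin{proof}
Let $Z$ be the largest central torus of $H$. By uniqueness $P\cong P^*$. So the character by which $Z$ acts on $P$ equals its negative, and $ZP=0$. Thus $P$ is a projective simple module for $\bar H=H/Z$. An extension of a torus by a torus is a torus, so $\bar H$ has no non-zero central torus.

Let $I$ be an abelian restricted ideal of $\bar H$. The $p$-th powers of its elements are central, so $I$ is $p$-nilpotent. Then $IP=0$ while $P$ is free over $u(I)$, whence $I=0$. Therefore $\bar H$ is semisimple and $Z=Z(H)$.

Suppose that $\bar H$ has a minimal ideal $S\otimes\cO_j$ with $j>0$, and let $B$ be the subalgebra given by Lemma \ref{block}(1). The ideal $I=(S\otimes\mathfrak m)_p$ of $B$ acts nilpotently on $\bar H$, so it is $p$-nilpotent. Write $P$ as a quotient of $\Ind_B^{\bar H}V$ with $V$ simple. Then $IV=0$. The graded module associated with the PBW filtration of $\Ind_B^{\bar H}V$ is the tensor product of $V$ with the truncated symmetric algebra of $\bar H/B$, and the latter has dimension at most $p^j$. Hence $\omega(I)^{p^j}P=0$. But $\dim I\ge3(p^j-1)\ge p^j$, so $\omega(I)^{p^j}\ne0$ by the PBW Theorem. This contradicts the freeness of $P$ over $u(I)$.

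By Lemma \ref{block}(2), $\bar H=\bigoplus(S_i)_p$. The restriction of $P$ to $(S_i)_p$ is projective and is a direct sum of copies of one simple module. By Lemma \ref{nonclassical}(4), every $S_i$ is classical.
\end{proof}

Let $\g=\bigoplus\g_i$ be the Lie algebra of a simply connected semisimple group, decomposed according to the simple factors. Let $G\subseteq GL(\g)$ be the adjoint group, and let $C$ be the torus of maps that act by a scalar on each $\g_i$. Put
\[
\cN=\{x\in\g\mid x^{[p]}=0\},\qquad \Gamma=\{g\in GL(\g)\mid g\cN=\cN\},
\]
both with their reduced structure. The next lemma is a linear preserver theorem. Results of this kind are known for nilpotent matrices \cite{BPW} and for invariant polynomials \cite{GG}. For small $p$ the variety $\cN$ is smaller than the nilpotent cone, and we argue directly.

\begin{lem}\label{cone}
We have $\Gamma^\circ=C\times G$. Consequently $(\Lie\Gamma)'=\ad\g\cong\g/Z(\g)$.
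\end{lem}
\begin{proof}
Let $T$ be a maximal torus of $G$, with root system $\Phi$. Write $\g=\ft\oplus\bigoplus_{\alpha\in\Phi}ke_\alpha$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$, using a Chevalley basis. We first show that the connected centralizer $D$ of $T$ in $\Gamma$ equals $CT$.

The group $D$ preserves $\ft$ and every line $ke_\alpha$. The algebra $\ft+ke_\alpha+ke_{-\alpha}$ is the direct sum of $\mathfrak{sl}_2$ and a torus, so it meets $\cN$ in the cone
\begin{equation}\label{conic}
\{ae_\alpha+bh_\alpha+ce_{-\alpha}\mid b^2+ac=0\}.
\end{equation}
Hence $D$ preserves every line $kh_\alpha$. The $h_\alpha$ with $\alpha$ simple form a basis of $\ft$, so $D$ is a torus. If $\alpha,\beta$ are adjacent simple roots, then $h_\alpha+h_\beta=h_\gamma$ for some root $\gamma$. It follows that $D$ acts by scalars on each $\ft\cap\g_i$. Thus $D=C\times D_0$, where $D_0\supseteq T$ is the subtorus acting trivially on $\ft$.

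Let $\lambda$ be a cocharacter of $D_0$, and write $\lambda(s)e_\alpha=s^{f(\alpha)}e_\alpha$. By \eqref{conic}, $f(-\alpha)=-f(\alpha)$. To prove that $\lambda$ is a cocharacter of $T$, it suffices to show that
\begin{equation}\label{additive}
f(\alpha)+f(\beta)+f(\gamma)=0\quad\text{whenever }\alpha+\beta+\gamma=0.
\end{equation}
For this we may assume that $\Phi$ is irreducible.

Suppose that $\alpha,\beta,\gamma$ lie in a closed subsystem of type $A_2$ or $C_2$. Consider $x=h+ae_\alpha+be_\beta+ce_\gamma$, with $h$ diagonal, in the corresponding subalgebra $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$. In the second case we may take the roots to be $\epsilon_1\pm\epsilon_2$ and $-2\epsilon_1$. On the natural module $x$ has characteristic polynomial
\[
(X-h_1)(X-h_2)(X-h_3)\pm abc\quad\text{or}\quad (X^2-h_1^2)(X^2-h_2^2)\pm2abc\,h_2 .
\]
Take the eigenvalues of $h$ to be all the third, respectively fourth, roots of unity. For suitable $a,b,c$ we then get $x^4=0$, and so $x\in\cN$. If \eqref{additive} fails, then the product of a power of $\lambda$ with a cocharacter of $T$ has positive weight on each of $e_\alpha,e_\beta,e_\gamma$. It contracts $x$ to $h$. As $\cN$ is closed we get $h\in\cN$, which is absurd.

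This proves $D_0=T$ unless $\Phi=G_2$. In that case it gives \eqref{additive} for long roots, so $\dim D_0\le5$ and $\dim D\le6$. As $f$ is odd, $D_0$ preserves the Killing form. The module $\mathfrak{so}(\g)/\ad\g$ has the character of the Weyl module whose highest weight is three times the highest short root. This module, of dimension $77$, is simple for $p>3$ \cite{Lu}. So $D_0\ne T$ would imply $\mathfrak{so}(\g)\subseteq\Lie\Gamma$. But $\Lie D=(\Lie\Gamma)^T$ and $\dim\mathfrak{so}(\g)^T=7$. Hence $D=CT$ in all cases.

It follows that $0$ is not a weight of the $G$-module $Q=\Lie\Gamma/\Lie(CG)$. The highest weight of a composition factor of $Q$ is a dominant sum of at most two roots. Its coefficients on the fundamental weights are at most $4$, so it is restricted. By Premet's theorem \cite{P}, such a simple module has the same set of weights as the corresponding Weyl module, and this set contains $0$. Therefore $Q=0$ and $\Gamma^\circ=CG$. The product is direct because $G$ is adjoint.
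\end{proof}

\begin{prop}\label{cohomology}
A semisimple Lie algebra $L$ of classical type over $\F$ is determined up to isomorphism, among such algebras, by the graded $\F$-algebra $\Co^*(u(L),\F)$.
\end{prop}
\begin{proof}
The group $\Aut(L)^\circ$ is an adjoint semisimple $\F$-group \cite{Ste}. Let $\g$ be the Lie algebra of its simply connected cover. Then $L=\g/Z(\g)$ and $Z(\g)$ is a torus, so $\Co^*(u(L),\F)=\Co^*(u(\g),\F)$.

For $p>3$ the ordinary cohomology of $\g$ with trivial coefficients vanishes in degrees $1$ and $2$ \cite{vdK}. By Hochschild's exact sequence \cite{Ho}, and since $\F$ is perfect, the natural $p$-semilinear map $\g^*\to\Co^2(u(\g),\F)$ is bijective. By Jantzen's theorem \cite{J86}, the kernel of the induced ring homomorphism $\mathrm{Sym}(\g^*)\to\Co^*(u(\g),\F)$ has zero set $\cN\subseteq\g\otimes k$.

An isomorphism between the cohomology rings of $L_1$ and $L_2$ thus yields an $\F$-linear bijection $\theta:\g_1\to\g_2$ that carries $\cN_1$ onto $\cN_2$. By Lemma \ref{cone}, conjugation by $\theta$ carries $\ad\g_1\otimes k$ onto $\ad\g_2\otimes k$. Taking $\F$-points gives $L_1\cong L_2$. This isomorphism respects the $p$-maps, because the centers are zero.
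\end{proof}

\begin{cor}\label{classical-done}
Every semisimple Lie algebra $L$ of classical type over $\F$ is determined.
\end{cor}
\begin{proof}
Let $u(H)\cong u(L)$. Then $H\otimes k$ satisfies the hypotheses of Proposition \ref{steinberg}. Hence $H/Z(H)$ is semisimple of classical type, and it has the same cohomology ring as $H$. By Proposition \ref{cohomology}, $H/Z(H)\cong L$. Finally $Z(H)=0$, as $\dim H=\dim L$.
\end{proof}

\section{The algebras of Cartan and Melikian type}\label{cartan}

The non-classical simple restricted algebras over $k$ are $\sM=M(1,1)$, of dimension $125$, and the following graded algebras of Cartan type. They have $t=N=m$, and we write $q=p^m$.
\[
\begin{array}{l|c|c|c|c}
L&\sW_m\ (m\ge1)&\sS_m\ (m\ge3)&\sH_m\ (m=2r)&\sK_m\ (m=2r+1)\\ \hline
\dim L&mq&(m-1)(q-1)&q-2&q-1\text{ or }q\\
L_0&\mathfrak{gl}_m&\mathfrak{sl}_m&\mathfrak{sp}_{2r}&\mathfrak{csp}_{2r}
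\end{array}
\]
For all five types the simple modules are graded, and they correspond bijectively to the simple $L_0$-modules. The module corresponding to $V$ is the socle of $\Coind_{L_{\ge0}}^LV$, and its lowest component is $V$. Thus $\sM$ has $25$ simple modules and the other algebras have at most $q$.

Parts (1)--(3) below are due to Shen \cite{Sh} and Holmes \cite{H}, see also \cite{HZ}. Part (4) is due to Holmes and Nakano \cite{HN}. We write $\Omega^i$ for the module of differential $i$-forms on $\cO_m$.

\begin{thm}\label{known}
Let $L$ be one of $\sW_m,\sS_m,\sH_m,\sK_m$.
\begin{enumerate}
\item The module $\Coind V$, of dimension $q\dim V$, is simple unless the highest weight of $V$ for $L_0'$ is zero or fundamental.
\item For $\sW_m$ the reducible modules $\Coind V$ are $\Omega^0,\dots,\Omega^m$. Their socles are $k$ and the modules $d\Omega^i$, of dimension $\binom{m-1}{i}(q-1)$, for $0\le i\le m-1$.
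\item For $\sS_m$ the module $\Coind k$ is reducible. The socles of the reducible modules $\Coind V$ have dimensions $1$, $q-2$ and $\binom{m-1}{i}(q-1)$ for $1\le i\le m-2$.
\item The algebra $u(L)$ has only one block.
\end{enumerate}
\end{thm}

For $m\ge2$ it follows that the largest simple modules have dimension $p^{m+\nu}$, where $\nu$ is the number of positive roots of $L_0$. For $\sW_m$ and $\sK_m$ there are $p$ of them. Also, for $m\ge2$ a simple module $X$ with $\dim X<\dim L$ satisfies
\begin{equation}\label{list}
\begin{aligned}
\dim X&\in\{1,\ q-1,\ q,\ (m-1)(q-1)\}&&\text{if }L=\sW_m,\\
\dim X&\in\{1,\ q-2\}&&\text{if }L=\sS_m,
\end{aligned}
\end{equation}
and $\sW_m$ has exactly $p-2$ simple modules of dimension $q$.

\begin{lem}\label{lower}
If $L$ is one of $\sW_m,\sS_m,\sH_m,\sK_m$, then every non-trivial simple module $X$ has dimension greater than $q/2$.
\end{lem}
\begin{proof}
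By Theorem \ref{known} only $\sH_m$ and $\sK_m$ need attention. The elements of $L$ are given by generating functions, which range over a subspace $\cO'\subseteq\cO_m$ of codimension at most one. The algebra $L_{<0}$ acts on these functions by derivations, and the pairing $(a,f)\mapsto(af)(0)$ between $u(L_{<0})$ and $\cO_m$ is perfect.

Let $V$ be the lowest component of $X$, and suppose first that $\mathfrak{sp}_{2r}$ acts non-trivially on $V$. Regard $V$ as an $Sp_{2r}$-module, and choose a weight vector $v$ that is not annihilated by the root vector $x_1^2\in L_0$. Since $L_{<0}v=0$, the space $K=\{f\in\cO'\mid f\cdot v=0\}$ is stable under $L_{<0}$. Comparing degrees and weights, we see that $x_1^2$ has coefficient zero in every $f\in K$. This coefficient is a non-zero multiple of $(y^2f)(0)$ for a suitable $y\in L_{-1}$. So $K$ is orthogonal to $y^2u(L_{<0})$, which has dimension $q-2q/p$. As $q\ge25$, we get
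\[
\dim X\ge\dim\cO'-\dim K\ge q-1-2q/p>q/2.
\]
In the remaining case $L=\sK_m$, and $x_m\in L_0$ acts on $V$ by a non-zero scalar. The same argument applies, with $x_m$ in place of $x_1^2$ and a generator of $L_{-2}$ in place of $y^2$.
\end{proof}

\begin{lem}\label{H1}
Let $L=\sW_m$ with $m\ge2$, and let $X$ be a simple module.
\begin{enumerate}
\item If $\dim X=q$, then $\Co^1(u(L),X)=0$.
\item If $m\ge3$ and $\dim X=(m-1)(q-1)$, then $\dim\Co^1(u(L),X)\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Here $X=\Coind k_c$, where every $x_i\partial_i$ acts on $k_c$ as $c$, and $2\le c\le p-1$. By Shapiro's Lemma it is enough to consider $1$-cocycles $f:L_{\ge0}\to k_c$. We may assume that $f$ has weight zero for the torus spanned by the $x_i\partial_i$. Then $f$ is supported on the monomial vector fields $w=x^a\partial_i$ of weight $(c,\dots,c)$. For $j\ne i$ we have $a_j=c$, and so
\[
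[x_j^2\partial_j,\ x_j^{-1}w]=(c-1)w .
\]
Both entries of the bracket lie in $L_{\ge1}$, and $f$ vanishes on $(L_{\ge1})'$. Hence $f=0$.

(2) Here $X=d\Omega^{i-1}$ with $i=2$ or $i=m-1$. The closed $i$-forms modulo $X$ form a trivial module of dimension $\binom mi$, and $\Omega^i$ has no non-zero invariants. So $\dim\Co^1(u(L),X)\ge\binom mi$.
\end{proof}

We deal with the Melikian algebra first. Reducing its grading modulo $3$ gives components of dimensions $50$, $25$ and $50$, and the component of degree zero is $\sW_2$. The spaces $\sM_{-1}$ and $\sM_1$ generate a restricted subalgebra of type $G_2$, which contains $\sM_{\le0}$. See \cite[Section 4.3]{St} and \cite{K}.

\begin{lem}\label{melikian}
Every non-trivial simple $\sM$-module has dimension greater than $25$, and one of them has dimension at least $5^6$. The algebra $u(\sM)$ has only one block.
\end{lem}
\begin{proof}
A non-trivial simple module $X$ is faithful. Reducing its grading modulo $3$ splits it into three $\sW_2$-modules, one of which has dimension at least $24$. If $\dim X\le25$, then the endomorphisms of $X$ of degree $2$ modulo $3$ form a space of dimension at most $24$. This contradicts faithfulness. The second statement holds because the Steinberg module of $G_2$ is a composition factor of the restriction of some simple $\sM$-module.

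For the last statement we use the method of \cite{HN}. Grade $\sM$ by the root lattice of $G_2$, and write $\sM=\fn^-\oplus\ft\oplus\fn^+$, where $\fn^-\oplus\ft$ is a Borel subalgebra of $G_2$ contained in $\sM_{\le0}$. The module $Y=\Ind_{\fn^-+\ft}^{\sM}k$ is cyclic over the local algebra $u(\fn^+)$, so it is indecomposable. Its character is $\prod_\gamma(1+e^\gamma+\dots+e^{4\gamma})$, where $\gamma$ runs over the weights of $\fn^+$ with multiplicities. The factors belonging to the positive roots of $G_2$ give the character of a module $\Ind_{\ft+\fn^+}^{\sM}\mu$. The other factors include those for the weights $\beta\pm\alpha$ of $\sM_2$, where $\alpha$ and $\beta$ are the positive roots of $G_2$ of degrees $0$ and $2$. These two weights span the root lattice modulo $5$. Thus the character of $Y$ is a sum of characters of modules $\Ind_{\ft+\fn^+}^{\sM}\mu$, in which every residue of $\mu$ modulo $5$ occurs. The characters of the graded simple modules are linearly independent, so every simple module is a composition factor of $Y$.
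\end{proof}

\begin{prop}\label{melikian-done}
If $u(H)\cong u(\sM)$, then $H\cong\sM$.
\end{prop}
\begin{proof}
Let $S_p$ be a quotient of $H$, with $S$ simple. By Lemmas \ref{small} and \ref{melikian}, $S$ is not classical. If $S$ is of Melikian type, then $H\cong S\cong\sM$ by dimension. Suppose that $S$ is of Cartan type. Lemma \ref{nonclassical}(1) gives $N\ge3$. As $\dim S\le125$, the table shows that $N=3$, $\nu\le1$ and $\dim S\ge123$. The kernel of $H\to S_p$ has dimension at most $2$, so it is a trivial module. Being central, it is $p$-nilpotent. Hence every simple $H$-module is an $S_p$-module, and has dimension at most $5^4$ by Lemma \ref{nonclassical}(2). This contradicts Lemma \ref{melikian}.
\end{proof}

From now on $L$ is one of $\sW_m,\sS_m,\sH_m,\sK_m$ and $u(H)\cong u(L)$. The parameters $t,N,\nu$ refer to the algebra $S$ under discussion.

\begin{lem}\label{quotients}
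Every proper restricted subalgebra of $H$ has codimension at least $m$. If $S$ is simple and $S_p$ is a quotient of $H$, then $S$ is non-classical and $N\ge m$. If $H$ is simple, then $H\cong L$.
\end{lem}
\begin{proof}
The first two statements follow from Lemma \ref{lower}, together with Lemmas \ref{codim}, \ref{small} and \ref{nonclassical}(1). Let $H$ be simple. By Proposition \ref{melikian-done} it is not $\sM$, so it is of Cartan type with $t=N\ge m$. Exchanging $L$ and $H$ gives $t=m$. For fixed $m$ the four types have different dimensions.
\end{proof}

\begin{prop}\label{HK}
If $L$ is $\sW_1$, $\sH_m$ or $\sK_m$, then $H\cong L$.
\end{prop}
\begin{proof}
Suppose that $H$ is not simple, and let $S_p$ be a quotient of $H$. Then $q/2<\dim S<\dim L\le q$. So $\dim S$ is not a power of $p$, and $S$ is of Cartan type. Since $N\ge m$, the table forces $N=m$, $L=\sK_m$ and $\dim S\ge q-2$, with $S$ Hamiltonian or contact.

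The kernel of $H\to S_p$ has dimension at most $2$, so it is central and hence $p$-nilpotent. Writing $m=2r+1$, we conclude that $S_p$ has $p$ simple modules of dimension $p^{m+r^2}$. By Lemma \ref{nonclassical}(2), $t\ge2r$. If $t=m$, then $S\cong L$, which is impossible by dimension. So $S$ is Hamiltonian with $t=2r$. By Lemma \ref{nonclassical}(3), $S$ is not of the first kind and $\dim S\le\dim S_p-2\le q-2$. These two conclusions contradict each other.
\end{proof}

In the next two lemmas we assume that $L$ is $\sW_m$ or $\sS_m$, that $m\ge2$, and that $H$ is not simple. Then \eqref{list} applies to the chief factors of $H$, that is, to the composition factors of its adjoint module. Let $R$ be the solvable radical of $H$.

\begin{lem}\label{scalars}
The radical $R$ acts by scalars on every chief factor $X$ of $H$.
\end{lem}
\begin{proof}
Let $\bar H$ be the image of $H$ in $\mathfrak{gl}(X)$. Its center $Z$ consists of scalars. If the claim fails, then $\bar H/Z$ has an abelian minimal ideal $E/Z$. The center of $E$ is either $Z$ or $E$.

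In the first case $E$ is a Heisenberg algebra, say of dimension $2j+1$, and $p^j$ divides $\dim X$. Lemma \ref{lower}, applied to $E/Z$, gives $j>q/4>2m$. Then $\dim X>q^2>\dim L$, which is impossible.

So $E$ is abelian and not central. Let $\chi\in E^*$ be an eigenvalue of $E$ on $X$, and let $B=\{x\in\bar H\mid\chi([x,E])=0\}$. This restricted subalgebra is proper, since the non-zero ideal $[\bar H,E]$ has no invariants in $X$. By \cite[Corollary 5.7.6]{SF}, a simple module on which $E$ has eigenvalue $\chi$ is induced from the $B$-module formed by the $\chi$-eigenvectors. Hence $q$ divides $\dim X$, by Lemma \ref{quotients}. Now \eqref{list} shows that $L=\sW_m$ and $\dim X=q$. So $X=\Ind_B^{\bar H}\lambda$ for a restricted character $\lambda$ of $B$ extending $\chi$.

For $1\le i\le p-1$, the only eigenvalue of $E$ on $\Ind_B^{\bar H}(i\lambda)$ is $i\chi$. By the result just quoted, the composition factors of this module are induced from $B$, so the module is simple. As $\chi\ne0$, we obtain $p-1$ non-isomorphic simple modules of dimension $q$. But $\sW_m$ has only $p-2$.
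\end{proof}

\begin{lem}\label{radical}
The radical $R$ is $p$-nilpotent.
\end{lem}
\begin{proof}
Let $I\subseteq R$ be the restricted ideal of elements that annihilate all chief factors. A toral element of $I$ is central in $H$, and hence zero by Theorem \ref{known}(4). So $I$ is $p$-nilpotent. By Lemma \ref{scalars}, $R/I$ is central in $H/I$.

Suppose that $R$ contains a toral element $z\ne0$, and consider the $H/I$-module $Y=\omega(I)/\omega(I)^2$, which is a quotient of $I$. If $z$ annihilated $Y$, then the semisimple derivation $\ad z$ would vanish on $u(I)$ as well as on $H/I$, and $z$ would be central. So $Y$ has a simple quotient $X$ on which $z$ acts by a non-zero scalar. Then $\Co^*(u(H/I),X)=0$, and the five-term exact sequence gives
\[
\Co^1(u(H),X)\cong\operatorname{Hom}_H(Y,X)\ne0 .
\]
Since $z$ has trace zero, $p$ divides $\dim X$. By \eqref{list} and Lemma \ref{H1}(1), we have $L=\sW_m$, $m\ge3$ and $\dim X=(m-1)(q-1)$. Then $2\dim X>\dim H$, so $\operatorname{Hom}_H(Y,X)$ is one-dimensional. This contradicts Lemma \ref{H1}(2).
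\end{proof}

\begin{prop}\label{WS}
If $L$ is $\sW_m$ or $\sS_m$, with $m\ge2$, then $H\cong L$.
\end{prop}
\begin{proof}
Suppose that $H$ is not simple. By Lemma \ref{radical}, $H$ and $H/R$ have the same simple modules. A minimal ideal $S\otimes\cO_j$ of $H/R$ with $j>0$ would have $j\ge m$, by Lemmas \ref{block}(1) and \ref{quotients}. Its dimension would be a proper multiple of $q$, contrary to \eqref{list}. Hence $H/R$ is a direct sum of algebras $S_p$, where each $S$ is non-classical with $N\ge m$, and $\dim S$ occurs in \eqref{list}.

If $\dim S=q$, then $S$ is restricted. Indeed, $S_p/S$ is a trivial module and $S_p$ has no non-zero invariants, so $S_p/S$ embeds in $\Co^1(u(H),S)$. This space is zero by Lemma \ref{H1}(1).

A summand of Melikian type has $\dim S=q$, because $\dim S$ is a power of $5$. So $S=\sM$, $p=5$ and $L=\sW_3$. The simple $\sW_3$-modules have dimension at most $5^6$, so by Lemma \ref{melikian} there is no other summand. But $\sM$ has $25$ simple modules and $\sW_3$ has $125$. Thus all summands are of Cartan type.

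We claim that for each summand $N=m$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\dim S\le q$ and $\nu\le m^2/4$;
\item[(b)] $L=\sW_m$, and $S$ is special of the first kind with $t=m$.
\end{enumerate}
If $\dim S\le q$, this is clear from the table. Otherwise $L=\sW_m$, $m\ge3$ and $\dim S=(m-1)(q-1)$. Write $\dim S=cp^N-e$ as in the table, so that $0\le e\le\max(c,2)$. From $N\ge m$ we get $c\le m-1$, and reduction modulo $q$ then gives $e=m-1\ge2$ and $cp^N=(m-1)q$. For Hamiltonian $S$ this would mean $p^N=2q$. So $S$ is special with $c=e=t-1$, and $t=N=m$. This proves the claim.

By Lemma \ref{nonclassical}(1) and \eqref{list}, each summand has a simple module of dimension $q-1$ or $q-2$. Two summands would give a simple module of dimension prime to $p$ and at least $(q-2)^2>2^{m-1}(q-1)$. Theorem \ref{known} allows no such module. Hence $H/R=S_p$ for a single $S$.

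Comparing the largest simple modules, we get $\nu\ge m(m-1)/2$. In case (a) this forces $m=2$ and $L=\sW_2$, and $S$ is Hamiltonian with $t=2$. As $\sH_2$ is the only restricted algebra of this type with $N=2$, we have $\dim S\ne q$. So $\dim S=q-1$, and $S$ is of the first kind. In both cases, then, $L=\sW_m$, $\nu=m(m-1)/2$, and $S$ is of the first kind. Since $\sW_m$ has $p$ simple modules of dimension $p^{m+\nu}$, this contradicts Lemma \ref{nonclassical}(3).

Therefore $H$ is simple, and $H\cong L$ by Lemma \ref{quotients}.
\end{proof}

It remains to descend to the perfect field $\F$.

\begin{proof}[Proof of the Theorem]
By Corollary \ref{classical-done}, we may assume that $L\otimes k$ is simple and non-classical. Let $u(H)\cong u(L)$. By Propositions \ref{melikian-done}, \ref{HK} and \ref{WS}, $L$ and $H$ are $\F$-forms of the same graded algebra, which is defined over the prime field. Its reduced automorphism group is the semidirect product of a connected unipotent group with a general linear group or a group of symplectic similitudes \cite{W,Sk}. Over a perfect field all these groups have trivial first Galois cohomology. So there is only one $\F$-form, and $L\cong H$. The isomorphism respects the $p$-maps because $Z(L)=0$.
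\end{proof}

\section{Two examples}\label{examples}

The first example uses Jacobson's forms of the Witt algebra \cite{Ja}. The isomorphism is an explicit instance of Hilbert's Theorem 90 for a purely inseparable extension.

\begin{prop}\label{imperfect}
Let $\F$ be an imperfect field of characteristic $p>3$, and let $a\in\F\setminus\F^p$. Then
\[
L=\Der\F[x]/(x^p)\qquad\text{and}\qquad H=\Der\F[z]/(z^p-a)
\]
are non-isomorphic central simple restricted Lie algebras, and $u(L)\cong u(H)$.
\end{prop}
\begin{proof}
Let $E=\F(y)$ with $y^p=a$, and let $\partial=d/dx\in L$. Putting $z=x+y$ identifies $H$ with the $\F$-span of the elements $(x+y)^i\partial$ in $L\otimes E$. Thus $H\otimes E=L\otimes E$. In particular $H$ is central simple, and $u(H)\subseteq u(L)\otimes E$.

The derivations $\delta=1\otimes d/dy$ and $\ad\partial$ of $u(L)\otimes E$ agree on $H$, and hence on $u(H)$. Since $\partial^p=0$, the element $g=\sum_{i<p}y^i\partial^i/i!$ is a unit with $\delta(g)=\partial g$. For $b\in u(H)$ we get
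\[
\delta(g^{-1}bg)=g^{-1}\bigl(\delta(b)-[\partial,b]\bigr)g=0 .
\]
So $g^{-1}u(H)g\subseteq\ker\delta=u(L)$, and equality holds by dimension.

The ring $\F[z]/(z^p-a)$ is a field, and $[f\partial,hf\partial]=f^2h'\partial$ in $H$. So every non-zero element of $H$ has a one-dimensional centralizer. In $L$, the elements $x^{p-1}\partial$ and $x^{p-2}\partial$ commute. Hence $L\not\cong H$.
\end{proof}

The second example answers the question of \cite{U10} about the center. As in \cite{GM}, the isomorphism comes from changing one generator by a multiple of a power of a central element.

\begin{prop}\label{center}
Over every field of characteristic $p>0$ there are five-dimensional $p$-nilpotent restricted Lie algebras $L$ and $H$ with $u(L)\cong u(H)$, $\dim Z(L)=2$ and $\dim Z(H)=3$.
\end{prop}
\begin{proof}
Both algebras have basis $x,y,v,z,w$, with $[x,y]=z$ and $z^{[p]}=w$. In $L$ we also put $[v,y]=w$. All other brackets and $p$-th powers of basis elements are zero. Then $Z(L)=\langle z,w\rangle$ and $Z(H)=\langle v,z,w\rangle$. The element $v'=v-xz^{p-1}$ of $u(L)$ is central, because $[v',y]=w-z^p=0$, and its $p$-th power is zero. Sending $v$ to $v'$ and fixing the other basis elements therefore defines a surjection $u(H)\to u(L)$. It is an isomorphism by dimension.
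\end{proof}

\end{document}
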